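\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Single-Letter Rate Loss:\\
The Binary ``Dirty'' Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Philosof and Zamir showed that linear binning achieves the capacity
region of the binary doubly-dirty multiple access channel (MAC), and that
the single-letter region of random binning falls short of it. The hard
step is the exact evaluation of the latter region, whose converse they
derive from five lemmas. We give a short proof of this converse. It uses
one inequality, which follows because a concave function on an interval is
smallest at an endpoint. No derivatives, numerical estimates or ranges of
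the input constraint are involved. The proof does not require the two
input constraints to be equal, so it also determines the single-letter
region for unequal constraints, and it applies to any number of users.
\end{abstract}

\begin{IEEEkeywords}
Dirty paper coding, multiple access channel, random binning, linear
binning, concave envelope.
\end{IEEEkeywords}

\section{Introduction}

Let two users communicate with one receiver over the binary
\emph{doubly-dirty MAC}
\begin{equation}\label{eq:model}
Y=X_1\oplus X_2\oplus S_1\oplus S_2 .
\end{equation}
The interference sequences $\mathbf S_1,\mathbf S_2$ are uniform on
$\mathbb Z_2^n$, and are independent of each other and of the independent
uniform messages $W_1,W_2$. User $i$ sees $\mathbf S_i$ non-causally and
sends a word $\mathbf X_i=\mathbf X_i(W_i,\mathbf S_i)$ of Hamming weight
at most $nq_i$, where $0\le q_i\le 1/2$. The receiver sees only
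$\mathbf Y$. Throughout, rates are nonnegative, logarithms are to base $2$,
$H_b$ is the binary entropy function, $[x]^+=\max\{x,0\}$, and
$x\ast y=x(1-y)+y(1-x)$.

The standard single-letter inner bound for this channel comes from the
random binning scheme of Gel'fand and Pinsker \cite{GP}, extended to two
users by Jafar \cite{Jafar}. A \emph{test channel} is a distribution
$P(u_1,x_1|s_1)P(u_2,x_2|s_2)$, where the auxiliary variables $U_1,U_2$
have arbitrary finite alphabets. Its pentagon consists of the rate pairs
satisfying
\begin{equation}\label{eq:pentagon}
\begin{aligned}
R_1&\le I(U_1;Y|U_2)-I(U_1;S_1),\\
R_2&\le I(U_2;Y|U_1)-I(U_2;S_2),\\
R_1+R_2&\le I(U_1,U_2;Y)-I(U_1;S_1)-I(U_2;S_2).
\end{aligned}
\end{equation}
Time sharing among test channels gives the ``best known single-letter
region'' $\mathcal R_{BSL}$ of Philosof and Zamir \cite{PZ}.

They proved that the sum capacity is $\min\{H_b(q_1),H_b(q_2)\}$, whereas
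for $q_1=q_2=q$ the region $\mathcal R_{BSL}$ is the triangle
\begin{equation}\label{eq:PZ}
R_1+R_2\le u.c.e\,\big[2H_b(q)-1\big]^+ .
\end{equation}
Here $u.c.e$ is the upper concave envelope in $q\in[0,1/2]$ (called the
upper convex envelope in \cite{PZ}). Random binning therefore loses rate
for all $0<q<1/2$. This is a channel coding counterpart of the result of
K\"orner and Marton \cite{KM} on the modulo-two sum of two sources.

The example has since led to structured coding schemes for general MACs
with states, by Padakandla and Pradhan \cite{PP} and by Heidari, Shirani
and Pradhan \cite{HSP}. Padakandla \cite[Fact 1]{Pad} explains
\eqref{eq:PZ} by counting sums of codewords, and refers to \cite{PZ} for
the proof. The original proof is the only one we know of.

The difficulty lies in the converse to \eqref{eq:PZ}. In
\cite[Lemmas 1--5]{PZ}, conditioning on $U_1,U_2$ first reduces it to a
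maximization over two pairs of bits. The optimal pairs are shown to be
Z~channels. The range of $q$ is then split at a constant
$q_c\approx0.1501$, located through a root of a quartic, and the two ranges
are treated separately with two auxiliary calculus lemmas.

We keep the conditioning step, which Philosof and Zamir model on
\cite{ESZ,CZ}, and replace the rest by Lemma~\ref{lem:main} below. The idea
is to leave the maximization unsolved, and to put the envelope itself, also
unevaluated, on the larger side of the desired inequality. That side is
then piecewise concave in each of two variables, and at the endpoints of
the pieces the inequality is immediate. Handling auxiliary variables
through envelopes is a familiar method \cite{WW,Nair}. An endpoint check
also occurs in the proof of \cite[Lemma 3]{PZ}, there in the variable $q$
and for one of the two ranges.

Section~\ref{sec:capacity} derives the capacity region, so that the proof
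of the rate loss is self-contained. Section~\ref{sec:single} contains the
new proof, for arbitrary $q_1$ and $q_2$. Section~\ref{sec:K} extends it to
more users. The appendices recall a standard covering argument and give the
envelope in closed form. The proof of \eqref{eq:PZ} uses neither of them.

\section{The Capacity Region via Linear Binning}\label{sec:capacity}

The theorem and the coding scheme of this section are from \cite{PZ}. We
have only shortened the converse.

\begin{theorem}\label{thm:capacity}
The capacity region of \eqref{eq:model} consists of the rate pairs with
$R_1+R_2\le\min\{H_b(q_1),H_b(q_2)\}$.
\end{theorem}

\begin{IEEEproof}
\textbf{\textit{The converse part:}} Let $W=(W_1,W_2)$ and
$\mathbf T=\mathbf X_1\oplus\mathbf S_1\oplus\mathbf S_2$. Since
$\mathbf S_2$ is uniform and independent of $(W,\mathbf S_1)$, the vector
$\mathbf T$ is independent of $W$. As
$\mathbf Y=\mathbf T\oplus\mathbf X_2$,
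\[
I(W;\mathbf Y)\le I(W;\mathbf T,\mathbf X_2)
=I(W;\mathbf X_2|\mathbf T)\le H(\mathbf X_2)\le nH_b(q_2).
\]
Fano's inequality gives $R_1+R_2\le H_b(q_2)$, and by symmetry
$R_1+R_2\le H_b(q_1)$.

\textbf{\textit{The direct part:}} Let $q=\min\{q_1,q_2\}$. There is a
binary $m\times n$ matrix $M$, with $m\ge nH_b(q)-o(n)$, such that every
vector of $\mathbb Z_2^m$ equals $M\mathbf x$ for some $\mathbf x$ of
weight at most $nq$ (Appendix~\ref{app:cover}). Divide the $m$ coordinates
between the users. User $i$ forms $\mathbf v_i\in\mathbb Z_2^m$ by writing
its message in its own coordinates and zeros in the others. It sends a word
$\mathbf x_i$ of weight at most $nq$ with
$M\mathbf x_i=\mathbf v_i\oplus M\mathbf s_i$. Then
$M\mathbf y=\mathbf v_1\oplus\mathbf v_2$ displays both messages, and the
rate sum is $m/n$.
\end{IEEEproof}

\section{The Single-Letter Region and Its Rate Loss}\label{sec:single}

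As in \cite{PZ}, where the envelope in \eqref{eq:PZ} is reached by time
sharing between different input weights, the constraints apply to the
average over the time-sharing slots.

\begin{definition}
$\mathcal R_{BSL}(q_1,q_2)$ is the closure of the set of finite convex
combinations $\sum_t\lambda_t(R_1^t,R_2^t)$, where $(R_1^t,R_2^t)$ lies in
the pentagon \eqref{eq:pentagon} of a test channel with inputs
$X_1^t,X_2^t$, and $\sum_t\lambda_tEX_i^t\le q_i$ for $i=1,2$.
\end{definition}

On $[0,1]^2$ define
\begin{align}
g(d_1,d_2)&\triangleq\big[H_b(d_1)+H_b(d_2)-1\big]^+,\nonumber\\
\Phi(q_1,q_2)&\triangleq
\sup\big\{E\,g(D_1,D_2):\ ED_1\le q_1,\ ED_2\le q_2\big\},\label{eq:Phi}
\end{align}
where $(D_1,D_2)$ ranges over random points of $[0,1]^2$ with finitely many
values. By construction,
\begin{equation}\label{eq:props}
\Phi\text{ is concave and nondecreasing, and }\Phi\ge g\ge0 .
\end{equation}

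For $q_1,q_2\le1/2$, $\Phi$ is the usual upper concave envelope of $g$ on
$[0,1/2]^2$. Indeed, we may replace $D_i$ by $\min\{D_i,1-D_i\}$ and then
move it toward $1/2$ until $ED_i=q_i$, without decreasing $g$. If
$q_1=q_2=q$, we may further replace both $D_1$ and $D_2$ by their average,
since $H_b$ is concave. Hence
\[
\Phi(q,q)=u.c.e\,\big[2H_b(q)-1\big]^+,
\]
and \eqref{eq:PZ}, which is \cite[Theorem 2]{PZ}, is the case $q_1=q_2$ of
the following theorem.

\begin{theorem}\label{thm:main}
For all $0\le q_1,q_2\le1/2$,
\[
\mathcal R_{BSL}(q_1,q_2)=
\big\{(R_1,R_2):\ R_1+R_2\le\Phi(q_1,q_2)\big\}.
\]
\end{theorem}

The converse rests on one inequality.

\begin{lemma}\label{lem:main}
For all $a_1,a_2,b_1,b_2\in[0,1]$,
\begin{equation}\label{eq:key}
H_b(a_1)+H_b(a_2)-1\ \le\
H_b(b_1\ast b_2)+\Phi\big(|a_1-b_1|,|a_2-b_2|\big).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Both $b_1\ast b_2$ and $|a_1-b_1|$ are affine in $b_1$ on each of the
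intervals $[0,a_1]$ and $[a_1,1]$. The right side of \eqref{eq:key} is
therefore concave in $b_1$ on each interval, and we can move $b_1$ to an
endpoint without increasing it. Do the same with $b_2$. The left side has
not changed, so we may assume that $b_i\in\{0,a_i,1\}$ for $i=1,2$.

If $b_i=a_i$ for some $i$, the first term on the right suffices. Adding an
independent bit cannot decrease entropy, so
$H_b(b_1\ast b_2)\ge H_b(a_i)\ge H_b(a_1)+H_b(a_2)-1$.

Otherwise $b_1,b_2\in\{0,1\}$, and the second term suffices, because
$H_b(|a_i-b_i|)=H_b(a_i)$ and $\Phi\ge g$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
\textbf{\textit{The direct part}} uses the test channel of \cite{PZ}. Let
$X_i\sim\text{Bernoulli}(d_i)$ be independent of $S_i$, and let
$U_i=S_i\oplus X_i$. Then $U_1,U_2$ are independent uniform bits,
$Y=U_1\oplus U_2$, and $I(U_i;S_i)=1-H_b(d_i)$. The three bounds in
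\eqref{eq:pentagon} are $H_b(d_1)$, $H_b(d_2)$ and $H_b(d_1)+H_b(d_2)-1$,
of which the last is the smallest. So if $g(d_1,d_2)>0$, the pentagon is
the triangle $R_1+R_2\le g(d_1,d_2)$. If $g(d_1,d_2)=0$, this triangle is
the origin, which $U_i=X_i=0$ attains at no cost. Time sharing according to
the law of $(D_1,D_2)$ in \eqref{eq:Phi}, and taking the closure, gives the
triangle $R_1+R_2\le\Phi(q_1,q_2)$.

\textbf{\textit{The converse part:}} Fix a test channel, and define the
random variables
\[
a_i\triangleq P(S_i=1|U_i),\qquad b_i\triangleq P(S_i\oplus X_i=1|U_i).
\]
The bits $S_i$ and $S_i\oplus X_i$ differ only when $X_i=1$, so
$|a_i-b_i|\le P(X_i=1|U_i)$ and
\begin{equation}\label{eq:cost}
E|a_i-b_i|\le EX_i .
\end{equation}
The triples $(U_1,S_1,X_1)$ and $(U_2,S_2,X_2)$ are independent, so
$P(Y=1|U_1,U_2)=b_1\ast b_2$. Every point of the pentagon thus satisfies
\begin{align}
R_1+R_2&\le H(Y)-H(Y|U_1,U_2)+H(S_1|U_1)+H(S_2|U_2)-2\label{eq:c1}\\
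&\le E\big\{H_b(a_1)+H_b(a_2)-1-H_b(b_1\ast b_2)\big\}\label{eq:c2}\\
&\le E\,\Phi\big(|a_1-b_1|,|a_2-b_2|\big)\label{eq:c3}\\
&\le\Phi(EX_1,EX_2),\label{eq:c4}
\end{align}
where \eqref{eq:c1} is the last line of \eqref{eq:pentagon} with
$H(S_i)=1$; \eqref{eq:c2} uses $H(Y)\le1$; \eqref{eq:c3} is
Lemma~\ref{lem:main}; and \eqref{eq:c4} follows from Jensen's inequality,
\eqref{eq:props} and \eqref{eq:cost}. Averaging over the time-sharing slots
and using \eqref{eq:props} again gives
$R_1+R_2\le\Phi(q_1,q_2)$.\footnote{Since \eqref{eq:c4} bounds the sum-rate
expression of every test channel, the converse also holds when the mutual
informations in \eqref{eq:pentagon} are conditioned on a time-sharing
variable, as in \cite[Proposition 1]{HSP}.}
\end{IEEEproof}

It matters that Lemma~\ref{lem:main} allows $|a_1-b_1|\ne|a_2-b_2|$. Even
when $q_1=q_2$, the two users' weights conditioned on $U_1$ and $U_2$ need
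not agree. In the arXiv version of \cite{PZ}, Lemma~1 accordingly involves
an envelope in two variables, while the concluding step uses the envelope
along the diagonal. The proof above needs no such passage.

To compare the two theorems we use the explicit value of $\Phi$, derived in
Appendix~\ref{app:closed}. It is zero if $q_1q_2=0$, and for
$0<q_1,q_2\le1/2$ it is
\begin{equation}\label{eq:closed}
\Phi(q_1,q_2)=\theta\Big[H_b\Big(\frac{q_1}{\theta}\Big)
+H_b\Big(\frac{q_2}{\theta}\Big)-1\Big],\qquad
\theta\triangleq\min\Big\{1,\ q_1+q_2+\sqrt{q_1^2+q_2^2}\Big\}.
\end{equation}
Thus the users transmit together for a fraction $\theta$ of the time and
are silent otherwise. For $q_1=q_2=q$ we get $\theta=\min\{1,q/q^*\}$ with
$q^*=1-1/\sqrt2$. This recovers the formula of \cite{PZ}: the rate sum is
$2H_b(q)-1$ for $q\ge q^*$, and $(2H_b(q^*)-1)\,q/q^*$ for $q\le q^*$.

\begin{corollary}
The region $\mathcal R_{BSL}(q_1,q_2)$ is strictly smaller than the
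capacity region if and only if $0<q_1,q_2<1/2$.
\end{corollary}

\begin{IEEEproof}
Assume $q_1\le q_2$, so that the sum capacity is $H_b(q_1)$. If $q_1=0$,
both rate sums vanish, so let $q_1>0$. If $\theta<1$, then $q_2<1/2$, and
$\Phi\le\theta H_b(q_1/\theta)<H_b(q_1)$ by strict concavity of $H_b$. If
$\theta=1$, the loss is $1-H_b(q_2)$, which is positive exactly when
$q_2<1/2$.
\end{IEEEproof}

\section{The Binary Dirty MAC with $K$ Users}\label{sec:K}

Let $Y=\bigoplus_{i=1}^K(X_i\oplus S_i)$, with independent uniform
interferences, each known to its own user. A test channel is now a product
of $K$ factors, and \eqref{eq:pentagon} becomes
\[
\sum_{i\in J}R_i\le I(U_J;Y|U_{J^c})-\sum_{i\in J}I(U_i;S_i),
\qquad\emptyset\ne J\subseteq\{1,\dots,K\}.
\]
Define $\Phi_K$ as in \eqref{eq:Phi}, starting from
$g_K(d_1,\dots,d_K)=\big[\sum_iH_b(d_i)-(K-1)\big]^+$. Then the
single-letter region is the simplex $\sum_iR_i\le\Phi_K(q_1,\dots,q_K)$.

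For the direct part, the choice $U_i=S_i\oplus X_i$ makes the bound for $J$
equal to $1-\sum_{i\in J}(1-H_b(d_i))$, which is smallest for the full set.
For the converse, \eqref{eq:key} becomes
\[
\sum_iH_b(a_i)-(K-1)\le H_b(b_1\ast\cdots\ast b_K)
+\Phi_K\big(|a_1-b_1|,\dots,|a_K-b_K|\big).
\]
We move $b_1,\dots,b_K$ to endpoints one at a time. The same two cases
finish the proof, since the left side is at most $H_b(a_i)$ for every $i$.
Steps \eqref{eq:c1}--\eqref{eq:c4} then apply with $K$ summands.

\section{Summary}

The single-letter region of the binary doubly-dirty MAC follows from the
inequality \eqref{eq:key}, which only has to be checked at endpoints. These
have a direct meaning. Either some user leaves the bias of its interference
unchanged, and the contribution to the rate sum is at most zero, or every
user turns its interference into a constant, as in the optimal test
channel. This gives the theorem of Philosof and Zamir, together with its
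extension to unequal constraints and to more users. The argument relies on
the binary alphabet, and we make no claim about the Gaussian conjecture
stated in \cite{PZ}.

\appendices

\section{Existence of the Linear Covering Code}\label{app:cover}

We recall the standard greedy construction; see \cite{CHLL}. Let
$B\subseteq\mathbb Z_2^n$ be the set of words of weight at most $nq$, and
let $\beta=2^{-n}|B|$. For a subspace $C$, let $A$ be the complement of
$C\oplus B$, and let $\mu=2^{-n}|A|$. Adjoining a vector $\mathbf z$ to $C$
replaces $A$ by $A\cap(A\oplus\mathbf z)$, whose density averages to
$\mu^2$ over all $\mathbf z$. So some $\mathbf z$ gives density at most
$\mu^2$. Starting from $C=\{\mathbf 0\}$, after
$k=\lceil\log(n/\beta)\rceil$ steps we have $\dim C\le k$ and
\[
\mu\le(1-\beta)^{2^k}\le e^{-n}<2^{-n},
\]
so $A$ is empty. A full-rank parity check matrix $M$ of $C$ then maps $B$
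onto $\mathbb Z_2^m$, where
$m\ge n-k\ge\log|B|-\log n-1=nH_b(q)-o(n)$.

\section{A Closed Form Expression for the Envelope}\label{app:closed}

If $q_i=0$, then $D_i=0$ in \eqref{eq:Phi}, and so $\Phi=0$. Now let
$0<q_1,q_2\le1/2$, and put $p_i=q_i/\theta$. Since $\theta\ge2q_i$, we have
$0<p_i\le1/2$. The tangent plane of the concave function
$H_b(d_1)+H_b(d_2)-1$ at $(p_1,p_2)$ is
\[
L(d_1,d_2)=c+\sum_{i=1}^2d_i\log\frac{1-p_i}{p_i},\qquad
c=-\log\big(2(1-p_1)(1-p_2)\big).
\]
The number $\theta_0=q_1+q_2+\sqrt{q_1^2+q_2^2}$ satisfies
$2(1-q_1/\theta_0)(1-q_2/\theta_0)=1$. Hence $c=0$ if $\theta=\theta_0$,
and $c\ge0$ if $\theta=1<\theta_0$. In both cases $(1-\theta)c=0$, and all
coefficients of $L$ are nonnegative. Therefore $L\ge g$ on $[0,1]^2$, and
\eqref{eq:Phi} gives
\[
\Phi(q_1,q_2)\le L(q_1,q_2)=\theta L(p_1,p_2)+(1-\theta)c
=\theta\big[H_b(p_1)+H_b(p_2)-1\big].
\]
For the reverse inequality, let $(D_1,D_2)$ equal $(p_1,p_2)$ with
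probability $\theta$ and $(0,0)$ otherwise. This proves \eqref{eq:closed}.

\end{document}
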